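\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,paralist}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan,urlcolor=olive]{hyperref}

\title[Wave Equation on $ax+b$ Groups: a Short Proof]{A Short Proof of the Sharp $L^p$-Estimates\\ for the Wave Equation on $ax+b$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle\lambda\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $L$ be the distinguished Laplacian on the $ax+b$ group $G=\R_+\ltimes\R^n$, equipped with its right Haar measure. Wang and Yan proved that, for $1<p<\infty$, the solution of $\partial_t^2u+Lu=0$ with data $(f_0,f_1)$ obeys
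\[
\|u(t,\cdot)\|_{p}\leq C_p\Big((1+|t|)^{2|1/p-1/2|}\|f_0\|_{L^p_{\alpha_0}}+(1+|t|)\,\|f_1\|_{L^p_{\alpha_1}}\Big)
\]
precisely when $\alpha_0\geq n|1/p-1/2|$ and $\alpha_1\geq n|1/p-1/2|-1$. This confirmed a conjecture of M\"uller and Thiele. We give a short proof of their theorem, including the Hardy space endpoint and the optimality statements. It rests on a Wronskian identity that expresses the wave propagators through the spherical mean and its radial derivative. The identity has no remainder and holds at all times and frequencies, so no earlier wave estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $n\geq1$, and let $G=\R_+\ltimes\R^n$ be the $ax+b$ group, with multiplication
\[
(x,y)(x',y')=(xx',y+xy')
\]
and identity $e=(1,0)$. The left-invariant metric $x^{-2}(\d x^2+\d y^2)$ makes $G$ a model of hyperbolic space of dimension $n+1$, whose distance we call $d$. All norms $\|\cdot\|_p$ refer to the right Haar measure $\d\rho=x^{-1}\,\d x\,\d y$.

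The left-invariant vector fields $X=x\partial_x$ and $Y_k=x\partial_{y_k}$ form an orthonormal frame. The distinguished Laplacian
\[
L=-X^2-Y_1^2-\dots-Y_n^2
\]
is nonnegative and essentially self-adjoint on $C_c^\infty(G)\subset L^2(G)$. We put $\|f\|_{L^p_\alpha}=\|(\Id+L)^{\alpha/2}f\|_p$. By the spectral theorem, the Cauchy problem
\begin{equation}\label{wave}
\partial_t^2u+Lu=0,\qquad u|_{t=0}=f_0,\qquad \partial_tu|_{t=0}=f_1
\end{equation}
is solved by $u(t,\cdot)=W_0(\sqrt L)f_0+W_1(\sqrt L)f_1$, where
\[
W_0(\lambda)=\cos(t\lambda),\qquad W_1(\lambda)=\frac{\sin(t\lambda)}{\lambda}.
\]

M\"uller and Thiele \cite{MuTh} established the estimate
\begin{equation}\label{Lp}
\|u(t,\cdot)\|_{p}\leq C_p\Big((1+|t|)^{2|1/p-1/2|}\|f_0\|_{L^p_{\alpha_0}}+(1+|t|)\,\|f_1\|_{L^p_{\alpha_1}}\Big)
\end{equation}
for $\alpha_0>n|1/p-1/2|$ and $\alpha_1>n|1/p-1/2|-1$, and M\"uller and Vallarino \cite{MuVa} carried it over to Damek--Ricci spaces. In Euclidean space the critical indices are admissible when $1<p<\infty$, by work of Miyachi \cite{Mi} and Peral \cite{Pe}. The same was conjectured for $G$ in \cite[Remark 8.1]{MuTh}, and Wang and Yan \cite{WaYa} proved it in the following form. Our purpose is to give a simpler proof.

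\begin{theorem}[Wang and Yan]\label{main}
Let $t\in\R\setminus\{0\}$, and let $u$ solve \eqref{wave}.
\begin{asparaenum}[\rm (i)]
\item For $1<p<\infty$, the estimate \eqref{Lp} holds if and only if
\[
\alpha_0\geq n\Big|\frac1p-\frac12\Big|\quad\text{and}\quad\alpha_1\geq n\Big|\frac1p-\frac12\Big|-1.
\]
The factor $1+|t|$ in front of $\|f_1\|_{L^p_{\alpha_1}}$ has the best possible growth as $|t|\to\infty$.
\item Let $H^1$ be the Hardy space of Subsection \ref{hardy}. The estimate
\[
\|u(t,\cdot)\|_1\leq C(1+|t|)\big(\|(\Id+L)^{\alpha_0/2}f_0\|_{H^1}+\|(\Id+L)^{\alpha_1/2}f_1\|_{H^1}\big)
\]
holds if and only if $\alpha_0\geq n/2$ and $\alpha_1\geq n/2-1$.
\end{asparaenum}
\end{theorem}

The constants are independent of $t$, while the conditions on $\alpha_0,\alpha_1$ are necessary for each single $t\neq0$. As usual, the estimates are proved when $(\Id+L)^{\alpha_j/2}f_j\in L^2$ and extend by density.

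The proof in \cite{WaYa}, which draws on Peral \cite{Pe} and Tao \cite{Ta}, approximates $\cos(t\lambda)$ by a combination of the spherical function $\varphi_\lambda(t)$ and its $t$-derivative $\varphi'_\lambda(t)$. It uses the Stanton--Tomas expansion \cite{StTo} for $t\leq1$ and the Harish-Chandra expansion for $t>1$. The remainders, and the low frequencies for large $t$, are controlled by the wave estimates of \cite{MuTh}. The main terms need the multiplier theorem of \cite{HeSt,Va} and a gradient variant of it. The same scheme underlies the later results on Damek--Ricci spaces \cite{WaYaZh} and on weak type $(1,1)$ \cite{WaYa2}.

For the sufficiency we keep the idea of passing to $\varphi_\lambda(t)$ and $\varphi'_\lambda(t)$, but we replace the approximation by an identity:
\begin{equation}\label{key}
\e^{-\i t\lambda}=\e^{nt/2}\big(a_t(\lambda)\,\varphi_\lambda(t)+b_t(\lambda)\,\varphi'_\lambda(t)\big),\qquad t>0,\quad\lambda\in\R.
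\end{equation}
Here $a_t$ and $b_t$ are explicit symbols of orders $n/2$ and $n/2-1$, uniformly in $t>0$. The identity says that the Wronskian of $\varphi_\lambda$ with the outgoing Green function is constant. For $n=2$ it is Kirchhoff's formula, with $a_t=\e^{-t}(\cosh t-\i\lambda\sinh t)$ and $b_t=\e^{-t}\sinh t$. Its real and imaginary parts give the two propagators. There is nothing left over to estimate, and no need to separate small from large times or low from high frequencies.

The same two symbols describe the kernels of functions of $L$. This gives the multiplier bounds that we need, and it gives the necessity of the indices, for both propagators and all $p$, by testing on one family of atoms. The optimality of the growth in $t$ follows from $W_1(0)=t$ and the Riesz--Thorin theorem.

The Green function, its series and its Wronskian are classical objects in the theory of Jacobi functions; see \cite{Ko}. A kernel formula equivalent to \eqref{kernel} below, with related symbol bounds, appears in \cite[Sections 4 and 5]{MuTh}. What seems to be new is the use of the Wronskian as an exact factorization of the propagators. We quote only Stirling's formula, textbook spherical analysis, two geometric properties of Calder\'on--Zygmund sets, and interpolation theorems.

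Section \ref{sec2} collects the background, and Section \ref{sec3} proves \eqref{key}. Sections \ref{sec4} and \ref{sec5} contain the sufficiency and necessity parts of Theorem \ref{main}.

\section{Preliminaries}\label{sec2}
Since $W_0$ is even and $W_1$ is odd in $t$, we assume $t>0$ from now on. We write
\[
D=\sqrt L,\qquad\la=(1+\lambda^2)^{1/2},\qquad\tau=\tau(r)=1-\e^{-2r}\approx\frac r{1+r}\quad(r>0).
\]
The class $S^\sigma$ consists of the $m\in C^\infty(\R)$ for which all seminorms $\sup_\lambda\la^{\nu-\sigma}|m^{(\nu)}(\lambda)|$, $\nu\geq0$, are finite.

\subsection{The hyperbolic space}
The Riemannian measure is $\d V=\delta\,\d\rho$, where $\delta(x,y)=x^{-n}$. The function $\delta$ is a character of $G$, with $X\delta=-n\delta$ and $Y_k\delta=0$. We write $\nabla f=(Xf,Y_1f,\dots,Y_nf)$, so that $\|\nabla f\|_2=\|Df\|_2$.

For $g=(x,y)$ and $h=(x',y')$, the distance $d=d(g,h)$ satisfies
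\[
\cosh d=\frac{x^2+x'^2+|y-y'|^2}{2xx'}.
\]
Let $Z_g$ and $Z'_h$ be any two of the fields $X,Y_1,\dots,Y_n$, acting in $g$ and in $h$. Differentiating this formula gives $|Z_gZ'_h\cosh d|\leq\cosh d$. Since $d$ is $1$-Lipschitz in each variable, it follows that for $g\neq h$,
\begin{equation}\label{dist}
|Z_gd|\leq1,\qquad|Z'_hd|\leq1,\qquad|Z_gZ'_hd|\leq2\coth d\leq 4/\tau(d).
\end{equation}

For $\omega\in\SS^n$, let $\gamma_\omega(r)$ be the unit speed geodesic leaving $e$ in the direction $\omega$. The geodesics leaving $g$ are then $g\gamma_\omega(r)$. With $\d\omega$ the uniform probability measure on $\SS^n$, we have $\d V=|\SS^n|\sinh^nr\,\d r\,\d\omega$.

\subsection{Harmonic analysis on \texorpdfstring{$G$}{G}}
Let $\Delta$ be the positive Laplace--Beltrami operator and $\Delta_n=\Delta-n^2/4$. In coordinates $\Delta_n=-(X-n/2)^2-\sum_kY_k^2$. Hence $L=\delta^{1/2}\Delta_n\delta^{-1/2}$, and multiplication by $\delta^{1/2}$ is a unitary map from $L^2(\d V)$ to $L^2(\d\rho)$.

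For $\lambda\in\R$, the spherical function $\varphi_\lambda$ is the smooth even solution of
\begin{equation}\label{ode}
v''+n\coth r\;v'+(\lambda^2+n^2/4)\,v=0
\end{equation}
with $\varphi_\lambda(0)=1$. It is real, and even in $\lambda$. We use the following classical facts; see \cite{AnPiVa,Br,He,Ko}.
\begin{asparaitem}
\item The spectrum of $\Delta_n$, hence of $L$, is $[0,\infty)$.
\item The average over spheres of radius $r$ is the operator $\varphi_{\sqrt{\Delta_n}}(r)$, and
\begin{equation}\label{phi0}
|\varphi_\lambda(r)|\leq\varphi_0(r)=\int_{\SS^n}\delta(\gamma_\omega(r))^{-1/2}\,\d\omega\lesssim(1+r)\,\e^{-nr/2}.
\end{equation}
\item (Inversion formula.) If $F$ is an even Schwartz function, the kernel of $F(\sqrt{\Delta_n})$ with respect to $\d V$ is $\kappa_F(d(g,h))$, where, for some $c_n>0$,
\begin{equation}\label{inv}
\kappa_F(r)=c_n\int_0^\infty F(\lambda)\,\varphi_\lambda(r)\,\Big|\frac{\Gamma(n/2+\i\lambda)}{\Gamma(\i\lambda)}\Big|^2\,\d\lambda.
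\end{equation}
The density in this integral is $O(\la^n)$.
\item (Paley--Wiener theorem.) If the Fourier transform of $F$ is supported in $[-\eps,\eps]$, then $\kappa_F(r)=0$ for $r>\eps$.
\end{asparaitem}

Consequently the kernel of $F(D)$ with respect to $\d\rho$ is
\begin{equation}\label{K}
K_F(g,h)=\delta(g)^{1/2}\delta(h)^{1/2}\kappa_F(d(g,h)).
\end{equation}
For $\Phi\geq0$, polar coordinates at $h$ and \eqref{phi0} give
\begin{equation}\label{polar}
\int_G\delta(g)^{1/2}\delta(h)^{1/2}\Phi(d(g,h))\,\d\rho(g)=|\SS^n|\int_0^\infty\Phi(r)\,\varphi_0(r)\sinh^nr\,\d r.
\end{equation}
The next observation is also used in \cite{WaYa}. We include its proof.

\begin{lemma}\label{means}
Let $v=m(D)f$, where $f\in L^2$ and $m\in C_c^\infty(\R)$. For $r>0$,
\[
\|\varphi_D(r)v\|_1\leq\varphi_0(r)\|v\|_1,\qquad\|\varphi'_D(r)v\|_1\leq\varphi_0(r)\Big(\frac n2\|v\|_1+\|\nabla v\|_1\Big).
\]
\end{lemma}
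\begin{proof}
The function $v$ is smooth. Conjugating the spherical average by $\delta^{1/2}$ gives
\[
\varphi_D(r)v(g)=\int_{\SS^n}\delta(\gamma_\omega(r))^{-1/2}\,v(g\gamma_\omega(r))\,\d\omega.
\]
Since $m$ has compact support, the left side is differentiable in $r$ as an $L^2$-valued function, with derivative $\varphi'_D(r)v$. Geodesics have unit speed and $|\nabla\log\delta|=n$, so the $r$-derivative of the integrand has modulus at most
\[
\delta(\gamma_\omega(r))^{-1/2}\Big(\frac n2|v|+|\nabla v|\Big)(g\gamma_\omega(r)).
\]
Now integrate in $g$, using the right invariance of $\rho$ and \eqref{phi0}.
\end{proof}

\subsection{Hardy spaces on \texorpdfstring{$G$}{G}}\label{hardy}
We follow \cite{HeSt} and \cite[Section 2]{Va}. A \emph{Calder\'on--Zygmund set} has the form $R=[x\e^{-s},x\e^s]\times Q$, where $x,s>0$ and $Q\subset\R^n$ is a dyadic cube whose side $\ell$ satisfies
\[
\e^2xs\leq\ell<\e^8xs\quad\text{if }s<1,\qquad x\e^{2s}\leq\ell<x\e^{8s}\quad\text{if }s\geq1.
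\]
By \cite{HeSt}, there is a constant $C_0\geq1$ such that each $R$ has a radius $r_R>0$ with
\begin{equation}\label{CZ}
\operatorname{diam}R\leq C_0r_R,\qquad\rho(R^*)\leq C_0\,\rho(R),\quad\text{where }R^*=\{g:d(g,R)<r_R\}.
\end{equation}
An \emph{atom} is a function $\mathfrak a$ supported in such a set $R$, with $|\mathfrak a|\leq1/\rho(R)$ and $\int\mathfrak a\,\d\rho=0$. The space $H^1$ consists of the sums $f=\sum c_k\mathfrak a_k$ of multiples of atoms with $\sum|c_k|<\infty$, and $\|f\|_{H^1}$ is the infimum of $\sum|c_k|$.

\begin{lemma}[{\cite[Theorem 5.3]{LiVaYa}}]\label{interp}
Let $T_\zeta$, $0\leq\Re\zeta\leq1$, be uniformly bounded operators on $L^2$, weakly continuous in $\zeta$ on the closed strip and weakly analytic inside it. Suppose that $\|T_\zeta f\|_1\leq M_0\|f\|_{H^1}$ for $f\in H^1\cap L^2$ when $\Re\zeta=0$, and that $\|T_\zeta\|_{2\to2}\leq M_1$ when $\Re\zeta=1$. If $0<\vartheta<1$ and $1/p=1-\vartheta/2$, then
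\[
\|T_\vartheta f\|_p\leq C_\vartheta M_0^{1-\vartheta}M_1^\vartheta\|f\|_p,\qquad f\in L^p\cap L^2.
\]
\end{lemma}

\section{An exact identity for spherical functions}\label{sec3}

\begin{proposition}\label{wronsk}
For each $r>0$ there are $a_r,b_r\in C^\infty(\R)$, with $a_r(-\lambda)=\overline{a_r(\lambda)}$ and $b_r(-\lambda)=\overline{b_r(\lambda)}$, that have the following properties.
\begin{asparaenum}[\rm (a)]
\item For every $\nu\geq0$, with a constant independent of $r$ and $\lambda$,
\[
|a_r^{(\nu)}(\lambda)|+\la\,|b_r^{(\nu)}(\lambda)|\leq C_\nu\la^{-\nu}(1+\tau|\lambda|)^{n/2}.
\]
In particular, $\{a_r\}$ is bounded in $S^{n/2}$ and $\{b_r\}$ is bounded in $S^{n/2-1}$.
\item For all $\lambda\in\R$, we have $\e^{-\i r\lambda}=\e^{nr/2}\big(a_r(\lambda)\varphi_\lambda(r)+b_r(\lambda)\varphi'_\lambda(r)\big)$.
\item There is a constant $c\neq0$ such that, for every even Schwartz function $F$,
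\begin{equation}\label{kernel}
\begin{aligned}
\kappa_F(r)&=c\,\e^{-nr/2}\tau^{-n}\int_\R F(\lambda)\,\lambda\,b_r(\lambda)\,\e^{\i r\lambda}\,\d\lambda,\\
\kappa'_F(r)&=-c\,\e^{-nr/2}\tau^{-n}\int_\R F(\lambda)\,\lambda\,a_r(\lambda)\,\e^{\i r\lambda}\,\d\lambda.
\end{aligned}
\end{equation}
\item As $|\lambda|\to\infty$, the ratio $b_r(\lambda)/(-\i\lambda)^{n/2-1}$ converges, locally uniformly in $r>0$, to a positive continuous function of $r$.
\end{asparaenum}
\end{proposition}

\begin{proof}
Let $q(z)=\Gamma(z+n/2)/\Gamma(z+1)$, which is holomorphic off $(-\infty,-1/2]$. By Stirling's formula, $q(z)/z^{n/2-1}\to1$ as $z\to\infty$ in the sector $|\arg z|\leq3\pi/4$. Cauchy's estimates then give
\begin{equation}\label{q}
|q^{(\nu)}(z)|\leq C_\nu(1+|z|)^{n/2-1-\nu},\qquad\Re z\geq0.
\end{equation}
Put $w_k=q(k)/(2(n-1)!)$ and $\mu_k=n/2+2k-\i\lambda$, and define
\[
\Psi_\lambda(r)=\sum_{k\geq0}w_k\,q(k-\i\lambda)\,\e^{-\mu_kr}.
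\]
This is the Green function, up to normalization. Set
\[
a_r(\lambda)=\tau^n\sum_{k\geq0}w_k\,\mu_k\,q(k-\i\lambda)\,\e^{-2kr},\qquad b_r(\lambda)=\tau^n\sum_{k\geq0}w_k\,q(k-\i\lambda)\,\e^{-2kr}.
\]
These functions have the stated symmetry in $\lambda$, and
\begin{equation}\label{Psi}
\Psi_\lambda(r)=\tau^{-n}\e^{(\i\lambda-n/2)r}\,b_r(\lambda),\qquad\Psi'_\lambda(r)=-\tau^{-n}\e^{(\i\lambda-n/2)r}\,a_r(\lambda).
\end{equation}

\smallskip\noindent\emph{Proof of} (a). By \eqref{q},
\[
\big|\partial_\lambda^\nu[\mu_kq(k-\i\lambda)]\big|+\la\,\big|\partial^\nu_\lambda [q(k-\i\lambda)]\big|\lesssim\la^{-\nu}\big((1+k)^{n/2}+|\lambda|^{n/2}\big).
\]
Also $w_k\lesssim(1+k)^{n/2-1}$, and the binomial series gives $\sum_k(1+k)^{s-1}\e^{-2kr}\lesssim\tau^{-s}$ for $s>0$. So the left side in (a) is at most a constant times $\la^{-\nu}\tau^n(\tau^{-n}+\tau^{-n/2}|\lambda|^{n/2})$, as claimed.

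\smallskip\noindent\emph{Proof of} (b). Apply the operator in \eqref{ode} to $\e^{-\mu_kr}$ and multiply by $\tau$. Since $\tau\coth r=1+\e^{-2r}$, the result is
\[
4k(k-\i\lambda)\,\e^{-\mu_kr}-4(k+n/2)(k+n/2-\i\lambda)\,\e^{-\mu_{k+1}r}.
\]
Multiply by $w_kq(k-\i\lambda)$ and sum over $k$. The sum telescopes to zero, because $(z+1)q(z+1)=(z+n/2)q(z)$. Thus $\Psi_\lambda$ solves \eqref{ode}.

For two solutions of \eqref{ode}, the Wronskian $[v_1,v_2]=(2\sinh r)^n(v_1v_2'-v_1'v_2)$ does not depend on $r$. By \eqref{Psi} and $(2\sinh r)^n=\e^{nr}\tau^n$,
\[
[\Psi_\lambda,\varphi_\lambda]=\e^{(n/2+\i\lambda)r}\big(a_r(\lambda)\varphi_\lambda(r)+b_r(\lambda)\varphi'_\lambda(r)\big).
\]
Fix $\lambda$ and let $r\to0$. Then $\varphi_\lambda(r)\to1$, $\varphi'_\lambda(r)\to0$, and $b_r(\lambda)$ stays bounded. To find the limit of $a_r(\lambda)$, note that
\[
w_k\,\mu_k\,q(k-\i\lambda)\sim\frac{k^{n-1}}{(n-1)!}\sim\binom{k+n-1}k\qquad(k\to\infty).
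\]
The positive weights $\tau^n\binom{k+n-1}k\e^{-2kr}$ add up to $1$, and each tends to $0$ with $r$. Hence $a_r(\lambda)\to1$. So $[\Psi_\lambda,\varphi_\lambda]=1$, which is (b).

\smallskip\noindent\emph{Proof of} (c). Both $\Psi_\lambda$ and $\Psi_{-\lambda}$ have Wronskian $1$ with $\varphi_\lambda$, so their difference is a multiple of $\varphi_\lambda$. The factor equals $[\Psi_\lambda,\Psi_\lambda-\Psi_{-\lambda}]=[\Psi_{-\lambda},\Psi_\lambda]$. Letting $r\to\infty$, where only the terms $k=0$ contribute, we find
\[
\Psi_\lambda-\Psi_{-\lambda}=2\i\,w_0^2\,\lambda\,|q(\i\lambda)|^2\,\varphi_\lambda.
\]
The density in \eqref{inv} is $\lambda^2|q(\i\lambda)|^2$. Therefore $\kappa_F(r)=c\int_\R F(\lambda)\,\lambda\,\Psi_\lambda(r)\,\d\lambda$ with $c\neq0$, and \eqref{Psi} gives \eqref{kernel}.

\smallskip\noindent\emph{Proof of} (d). For each $k$, the ratio $q(k-\i\lambda)/(-\i\lambda)^{n/2-1}$ tends to $1$. By \eqref{q} it is $O((1+k)^{n/2})$ for $|\lambda|\geq1$. Dominated convergence gives (d), with limit $\tau^n\sum_kw_k\e^{-2kr}$.
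\end{proof}

\section{Proof of Theorem \ref{main}: the sufficiency part}\label{sec4}
In this section, a constant in an estimate involving a symbol $m\in S^\sigma$ is controlled by finitely many $S^\sigma$ seminorms of $m$. It does not depend on $t$ or on the support of $m$. The main estimate is the following.

\begin{proposition}\label{H1}
Let $j\in\{0,1\}$, and let $m\in S^{j-n/2}$ be even. Then
\[
\|m(D)W_j(D)f\|_1\lesssim(1+t)\,\|f\|_{H^1},\qquad f\in H^1\cap L^2.
\]
\end{proposition}

We need two bounds for multipliers without oscillation. The first is a special case of \cite[Proposition 4.2]{Va}, and the second is in \cite[Section 2]{WaYa}. We prove them together from \eqref{kernel}, by the standard Calder\'on--Zygmund argument (compare \cite[Theorem 4.1]{Va}).

\begin{lemma}\label{mult}
Let $m\in C_c^\infty(\R)$ be even and $f\in H^1\cap L^2$. Then $\|m(D)f\|_1\lesssim\|f\|_{H^1}$ with a constant controlled by $S^0$ seminorms of $m$, and $\|\nabla m(D)f\|_1\lesssim\|f\|_{H^1}$ with a constant controlled by $S^{-1}$ seminorms of $m$.
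\end{lemma}
\begin{proof}
\emph{Step 1: kernel bounds.} Let $E(r)=\e^{-nr/2}\tau^{-n-1}(1+r)^{-3}$. We claim that, for $m\in S^\sigma$,
\begin{equation}\label{kap}
|\kappa_m|\lesssim\tau^{-\sigma}E\quad\text{if }\sigma>-1,\qquad|\kappa_m'|\lesssim\tau^{-\sigma-1}E\quad\text{if }\sigma>-2.
\end{equation}
Put $\mu=\sigma+1$ for the first integral in \eqref{kernel} and $\mu=\sigma+2$ for the second, so that $\mu>0$. By Proposition \ref{wronsk}(a) and $\tau\leq2r$, the $\nu$-th derivative of the amplitude is $O(\la^{\mu-1-\nu}(1+r|\lambda|)^{n/2})$. Cut the integral smoothly into pieces $\la\approx2^k$, and integrate by parts $N$ times when $2^kr>1$. For large $N$ this bounds the integral by a constant times
\[
\sum_{k\geq0}2^{k\mu}(1+2^kr)^{n/2-N}\lesssim\tau^{-\mu}(1+r)^{-3},
\]
which proves \eqref{kap}.

Now let either $T=m(D)$ with $m\in S^0$, or $T=Zm(D)$ with $m\in S^{-1}$ and $Z\in\{X,Y_1,\dots,Y_n\}$. In both cases $\|T\|_{2\to2}\lesssim1$. In the first case \eqref{kap} gives $|\kappa_m|+\tau|\kappa'_m|\lesssim E$. In the second it gives $|\kappa_m|+|\kappa_m'|+\tau|\kappa''_m|\lesssim E$, because $S^{-1}\subset S^0$ and, by \eqref{ode} and \eqref{inv},
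\[
\kappa''_m=-n\coth r\;\kappa'_m-\kappa_{\widetilde m},\qquad\widetilde m=(\lambda^2+n^2/4)\,m\in S^1.
\]
By \eqref{K} and \eqref{dist}, the kernel $K$ of $T$ satisfies, in both cases,
\[
|K(g,h)|+\tau(r)\,|\nabla_hK(g,h)|\lesssim\delta(g)^{1/2}\delta(h)^{1/2}E(r),\qquad r=d(g,h)>0.
\]
Next, \eqref{phi0} shows that $E(r)\varphi_0(r)\sinh^nr\lesssim1/(r(1+r))$. So \eqref{polar} gives, for all $h\in G$ and $0<s<s'$,
\begin{equation}\label{horm}
\int_{s\leq d(g,h)\leq s'}|K(g,h)|\,\d\rho(g)\lesssim\log\frac{s'}s,\qquad\int_{d(g,h)\geq s}|\nabla_hK(g,h)|\,\d\rho(g)\lesssim\frac1s.
\end{equation}
Since $m$ has compact support, $\kappa_m$ and $\kappa_m'$ are bounded near $r=0$. The same computation then shows that $T$ is bounded on $L^1$, with a norm that may depend on the support of $m$.

\smallskip\noindent\emph{Step 2: atoms.} As $T$ is continuous on $L^1$, it suffices to show $\|T\mathfrak a\|_1\lesssim1$ for an atom $\mathfrak a$ supported in a set $R$. By Cauchy--Schwarz and \eqref{CZ},
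\[
\int_{R^*}|T\mathfrak a|\,\d\rho\lesssim\rho(R^*)^{1/2}\|\mathfrak a\|_2\lesssim1.
\]
Since $\mathfrak a$ has integral zero, the integral outside $R^*$ is at most
\[
\sup_{h,h'\in R}\int_{G\setminus R^*}|K(g,h)-K(g,h')|\,\d\rho(g).
\]
Let $s=C_0r_R$, so that $d(h,h')\leq s$. If $g\notin R^*$ and $d(g,h)\leq2s$, then $d(g,h)$ and $d(g,h')$ both lie in $[r_R,3s]$. These $g$ contribute $O(1)$ by the first bound in \eqref{horm}. If $d(g,h)>2s$, then the geodesic segment from $h$ to $h'$ stays at distance at least $s$ from $g$. Integrating the second bound in \eqref{horm} along this segment, we see that these $g$ also contribute $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{H1}]
We may assume that $m$ has compact support. Indeed, if $\eta\in C_c^\infty(\R)$ is even and equals $1$ near $0$, the symbols $m\,\eta(\cdot/N)$, $N\geq1$, are bounded in $S^{j-n/2}$. The corresponding operators converge strongly on $L^2$, and Fatou's lemma applies.

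The real and imaginary parts of Proposition \ref{wronsk}(b), with $r=t$, read
\[
W_j(\lambda)=\e^{nt/2}\big(A_j(\lambda)\,\varphi_\lambda(t)+B_j(\lambda)\,\varphi'_\lambda(t)\big),
\]
where
\[
A_0=\Re a_t,\qquad B_0=\Re b_t,\qquad A_1=-\frac{\Im a_t}\lambda,\qquad B_1=-\frac{\Im b_t}\lambda.
\]
The functions $\Im a_t$ and $\Im b_t$ are odd. Dividing an odd symbol $\theta$ by $\lambda$ gives an even symbol of one order less; near the origin, use $\theta(\lambda)/\lambda=\int_0^1\theta'(s\lambda)\,\d s$. Hence $A=mA_j$ and $B=mB_j$ are even, with $A\in S^0$ and $B\in S^{-1}\subset S^0$ uniformly in $t>0$. Lemma \ref{means}, \eqref{phi0} and Lemma \ref{mult} now give
\begin{align*}
\|m(D)W_j(D)f\|_1&\leq\e^{nt/2}\varphi_0(t)\Big(\|A(D)f\|_1+\frac n2\|B(D)f\|_1+\|\nabla B(D)f\|_1\Big)\\
&\lesssim(1+t)\,\|f\|_{H^1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the sufficiency part of Theorem \ref{main}]
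Part (ii) is Proposition \ref{H1} with $m=\la^{-\alpha_j}$.

For (i), we must bound $T=\langle D\rangle^{-\alpha_j}W_j(D)$ on $L^p$, for $j=0,1$. We use the elementary inequality
\begin{equation}\label{L2}
\la^j\,|W_j(\lambda)|\leq(1+t)^j.
\end{equation}
It settles $p=2$. Since $T$ is self-adjoint, we may then assume $1<p<2$. Let $\vartheta=2-2/p$, so that the hypothesis reads $\alpha_j+j\geq n(1-\vartheta)/2$. Put
\[
T_\zeta=m_\zeta(D)W_j(D),\qquad m_\zeta(\lambda)=\e^{(\zeta-\vartheta)^2}\la^{-\alpha_j+n(\zeta-\vartheta)/2}.
\]
Then $T_\vartheta=T$. The symbols $m_\zeta$ are bounded in $S^j$ on the strip $0\leq\Re\zeta\leq1$, and bounded in $S^{j-n/2}$ on the line $\Re\zeta=0$. By Proposition \ref{H1} and \eqref{L2}, Lemma \ref{interp} applies with $M_0=C(1+t)$ and $M_1=C(1+t)^j$. It gives $\|T\|_{p\to p}\lesssim(1+t)^{1-\vartheta+j\vartheta}$. The exponent is $2(1/p-1/2)$ for $j=0$ and $1$ for $j=1$, as required.
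\end{proof}

\section{Proof of Theorem \ref{main}: the necessity part}\label{sec6}\label{sec5}
Here $t>0$ is fixed, and constants may depend on it. Taking one of the two data to be zero reduces the necessity to the next statement. Its proof uses the familiar example of a point source spreading onto a sphere, which is dual to the focusing example of \cite{WaYa}.

\begin{proposition}\label{nec}
Let $j\in\{0,1\}$, $\alpha\in\R$ and $T=\langle D\rangle^{-\alpha}W_j(D)$. Suppose either that $1<p<\infty$ and $\|Tf\|_p\lesssim\|f\|_p$ on $C_c^\infty(G)$, or that $p=1$ and $\|Tf\|_1\lesssim\|f\|_{H^1}$ on $C_c^\infty(G)\cap H^1$. Then $\alpha+j\geq n|1/p-1/2|$.
\end{proposition}
\begin{proof}
Since $T$ is symmetric, duality lets us assume $1\leq p\leq2$. Put $\beta=\alpha+j$. We may assume $\beta\leq n/2$, as otherwise there is nothing to prove.

\smallskip\noindent\emph{Step 1: the atoms.} Fix an even Schwartz function $\chi\not\equiv0$ whose Fourier transform is supported in $[-1,1]$, and let $\psi(\lambda)=\lambda^2\chi(\lambda)$. For a small dyadic number $\ell$, set
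\[
\eps=\e^{-3}\ell,\qquad R=[\e^{-\eps},\e^\eps]\times[0,\ell)^n,\qquad h=\big(1,(\ell/2,\dots,\ell/2)\big).
\]
Then $R$ is a Calder\'on--Zygmund set of measure $\approx\eps^{n+1}$, and it contains the closed ball of radius $\eps$ about $h$. Define
\[
f_\eps=K_{\psi(\eps\cdot)}(\cdot,h)=\eps^2L\big[K_{\chi(\eps\cdot)}(\cdot,h)\big].
\]
By the Paley--Wiener theorem, the function in brackets is smooth and supported in that ball. Hence so is $f_\eps$, and $\int f_\eps\,\d\rho=0$. By \eqref{inv} and \eqref{phi0}, $|f_\eps|\lesssim\eps^{-n-1}$. Thus $\|f_\eps\|_{H^1}\lesssim1$ and $\|f_\eps\|_p\lesssim\eps^{-(n+1)(1-1/p)}$, and the hypothesis gives
\begin{equation}\label{upper}
\|Tf_\eps\|_p\lesssim\eps^{-(n+1)(1-1/p)}.
\end{equation}

\smallskip\noindent\emph{Step 2: the profile near the sphere.} We have $Tf_\eps=K_{F_\eps}(\cdot,h)$, where $F_\eps(\lambda)=\la^{-\alpha}W_j(\lambda)\psi(\eps\lambda)$. Fix $v\in\R$, and put $r=t+\eps v$ and $\lambda=\xi/\eps$ in \eqref{kernel}. Using
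\[
2\,\e^{\i t\lambda}\lambda^jW_j(\lambda)=\i^j+\i^{-j}\e^{2\i t\lambda},
\]
we obtain
\[
\eps^{1+n/2-\beta}\kappa_{F_\eps}(r)=\frac c2\,\e^{-nr/2}\tau^{-n}\int_\R\big(\i^j+\i^{-j}\e^{2\i t\xi/\eps}\big)\,\psi(\xi)\,H_\eps(\xi)\,\e^{\i v\xi}\,\d\xi,
\]
where $H_\eps(\xi)=\eps^{n/2-\beta}\la^{-\alpha}\lambda^{1-j}b_r(\lambda)$. By Proposition \ref{wronsk}(a) and $\beta\leq n/2$, we have $|H_\eps(\xi)|\lesssim\langle\xi\rangle^{n/2-\beta}$. By Proposition \ref{wronsk}(d), as $\eps\to0$ the function $H_\eps$ converges on $\xi\neq0$ to a positive multiple of
\[
H(\xi)=|\xi|^{-\alpha}\xi^{1-j}(-\i\xi)^{n/2-1}.
\]
So $\psi H_\eps$ converges in $L^1(\R)$, and the Riemann--Lebesgue lemma removes the term containing $\e^{2\i t\xi/\eps}$. For some $c_t\neq0$ independent of $v$, it follows that
\[
\lim_{\eps\to0}\eps^{1+n/2-\beta}\kappa_{F_\eps}(t+\eps v)=c_t\int_\R\psi(\xi)H(\xi)\,\e^{\i v\xi}\,\d\xi.
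\]
The right side is continuous in $v$ and not identically zero. Since $\delta\approx1$ within distance $2t$ of $h$, polar coordinates and Fatou's lemma give, for small $\eps$,
\[
\|Tf_\eps\|_p\gtrsim\Big(\int_{t/2}^{2t}|\kappa_{F_\eps}(r)|^p\,\d r\Big)^{1/p}\gtrsim\eps^{\beta-1-n/2+1/p}.
\]
Comparing this with \eqref{upper} as $\eps\to0$, we conclude that $\beta\geq n(1/p-1/2)$.
\end{proof}

It remains to prove that the factor $1+|t|$ is optimal. By Proposition \ref{nec}, only $\alpha_1\geq-1$ needs to be considered. We use the standard fact that an $L^p$ multiplier is dominated pointwise by its multiplier norm.

\begin{proposition}
For $1<p<\infty$, $\alpha\geq-1$ and $t>0$,
\[
\big\|\langle D\rangle^{-\alpha}W_1(D)\big\|_{p\to p}\geq t.
\]
\end{proposition}
\begin{proof}
The operator $T=\langle D\rangle^{-\alpha}W_1(D)$ is bounded and self-adjoint on $L^2$, so its norms on $L^p$ and $L^{p'}$ agree. By the Riesz--Thorin theorem, and because the spectrum of $D$ is $[0,\infty)$,
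\[
\|T\|_{p\to p}\geq\|T\|_{2\to2}=\sup_{\lambda\geq0}\la^{-\alpha}|W_1(\lambda)|\geq W_1(0)=t.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AnPiVa} J.-Ph. Anker, V. Pierfelice and M. Vallarino, The wave equation on hyperbolic spaces. \emph{J. Differential Equations} \textbf{252} (2012), 5613--5661.

\bibitem{Br} W. O. Bray, Aspects of harmonic analysis on real hyperbolic space. In \emph{Fourier Analysis (Orono, ME, 1992)}, Dekker, New York, 1994, 77--102.

\bibitem{HeSt} W. Hebisch and T. Steger, Multipliers and singular integrals on exponential growth groups. \emph{Math. Z.} \textbf{245} (2003), 37--61.

\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}. Academic Press, Orlando, 1984.

\bibitem{Ko} T. H. Koornwinder, Jacobi functions and analysis on noncompact semisimple Lie groups. In \emph{Special Functions: Group Theoretical Aspects and Applications}, Reidel, Dordrecht, 1984, 1--85.

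\bibitem{LiVaYa} L. Liu, M. Vallarino and D. Yang, Dyadic sets, maximal functions and applications on $ax+b$-groups. \emph{Math. Z.} \textbf{270} (2012), 515--529.

\bibitem{Mi} A. Miyachi, On some estimates for the wave equation in $L^p$ and $H^p$. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 331--354.

\bibitem{MuTh} D. M\"uller and C. Thiele, Wave equation and multiplier estimates on $ax+b$ groups. \emph{Studia Math.} \textbf{179} (2007), 117--148.

\bibitem{MuVa} D. M\"uller and M. Vallarino, Wave equation and multiplier estimates on Damek--Ricci spaces. \emph{J. Fourier Anal. Appl.} \textbf{16} (2010), 204--232.

\bibitem{Pe} J. C. Peral, $L^p$ estimates for the wave equation. \emph{J. Funct. Anal.} \textbf{36} (1980), 114--145.

\bibitem{StTo} R. J. Stanton and P. A. Tomas, Expansions for spherical functions on noncompact symmetric spaces. \emph{Acta Math.} \textbf{140} (1978), 251--276.

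\bibitem{Ta} T. Tao, The weak-type $(1,1)$ of Fourier integral operators of order $-(n-1)/2$. \emph{J. Aust. Math. Soc.} \textbf{76} (2004), 1--21.

\bibitem{Va} M. Vallarino, Spaces $H^1$ and $BMO$ on $ax+b$-groups. \emph{Collect. Math.} \textbf{60} (2009), 277--295.

\bibitem{WaYa} Y. Wang and L. Yan, Sharp $L^p$-estimates for wave equation on $ax+b$ groups. arXiv:2506.17531 (2025).

\bibitem{WaYa2} Y. Wang and L. Yan, The weak-type $(1,1)$ estimates for wave equation on $ax+b$ groups. arXiv:2609.27730 (2026).

\bibitem{WaYaZh} Y. Wang, L. Yan and H.-W. Zhang, Growth estimates for solutions to the wave equation on Damek--Ricci spaces. arXiv:2511.18995 (2025).

\end{thebibliography}

\end{document}
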